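\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\agot}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcommand{\no}[1]{{:}#1{:}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
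\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Generators of $\Wc$-algebras for centralizers\\ beyond the principal case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\agot$ be the centralizer of a nilpotent matrix of Jordan type $\la$ with $n$ blocks.
Every partition $\mu$ of $n$ defines a Drinfeld--Sokolov reduction for $\agot$.
We give explicit free generators of the resulting classical and finite
$\Wc$-algebras for all pairs $(\la,\mu)$. We do the same for the affine $\Wc$-algebras,
for all $\mu$ and all levels, when the Jordan blocks have equal sizes. This includes
the vertex algebras $\Wc^k(\gl_n,f)$ for an arbitrary nilpotent element $f$.
\end{abstract}

\section{Introduction}

A nilpotent element $f\in\gl_n$ gives rise to a {\em finite}, a {\em classical} and an
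{\em affine} $\Wc$-algebra. Generators of the first were written down for every $f$ by
Brundan and Kleshchev~\cite{bk}, and generators of the second by De Sole, Kac and
Valeri~\cite{dkv2}. For the affine algebras $\Wc^k(\gl_n,f)$, explicit generating sets are
known for special classes of $f$: the minimal~\cite{kw}, the
rectangular~\cite{am} and the subregular~\cite{gk}. Ueda~\cite{u} constructed some
elements of $\Wc^k(\gl_n,f)$ for non-rectangular $f$.

Molev and Ragoucy~\cite{mr} replaced $\gl_n$ by the centralizer $\agot$ of a nilpotent
matrix of Jordan type $\la=(\la_1,\dots,\la_n)$. They defined a classical $\Wc$-algebra
of principal type for $\agot$ and proved that it is freely generated by certain coefficients of a
column-determinant. Molev~\cite{m} quantized this result. Choi, Molev and Suh~\cite{cms} then
attached a finite and an affine $\Wc$-algebra to $\agot$ and any partition $\mu$ of $n$,
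with $\mu=(n)$ being the principal case. They described the general structure of these algebras and gave explicit
generators in the principal case and in the minimal case $\mu=(1^{n-2},2)$. They listed the classical
counterparts among the directions for further work.

In this paper we remove the restriction on $\mu$. Theorem~\ref{thm:main} gives free generators
of the classical and the finite $\Wc$-algebra for {\em every} pair $(\la,\mu)$ by a single formula.
The main theorem of \cite{mr} is its classical case with $\mu=(n)$.
Theorem~\ref{thm:aff} gives free generators of the affine $\Wc$-algebra for every $\mu$ and every level
when $\la_1=\dots=\la_n$, that is, when $\agot$ is $\gl_n$ or a Takiff algebra.
To our knowledge it is new even for $\agot=\gl_n$. We do not obtain such formulas for the affine
algebras when the parts of $\la$ are unequal; see Remark~\ref{rem:open}.

Several ideas are taken from earlier work. We use quasideterminants as in \cite{dkv2},
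and the Gauss decomposition and sums over paths as in \cite{bk}. The telescoping
argument for invariance comes from \cite{am,m}, and the removal of error terms by a degree count from \cite{mr,m}.
The two new ingredients are the estimate in Lemma~\ref{lem:stab} and a partially associative product of
differential operators over a vertex algebra, which allows division with remainder
(Lemmas~\ref{lem:assoc} and~\ref{lem:qgauge}).

\section{Definition of the $\Wc$-algebras}

Let $\la_1\leqslant\dots\leqslant\la_n$ and write $i\wedge j=\min(i,j)$. The Lie algebra $\agot$
has a basis $E_{ij}^{(r)}$ with $1\leqslant i,j\leqslant n$ and $\la_j-\la_{i\wedge j}\leqslant r<\la_j$, and
\[
[E^{(r)}_{ij},E^{(s)}_{hl}]=\de_{hj}E^{(r+s)}_{il}-\de_{il}E^{(r+s)}_{hj}.
\]
Here and below, symbols with indices out of range are zero. Fix an invariant symmetric form
\[
(E^{(r)}_{ij}\,|\,E^{(s)}_{hl})=\de_{r0}\de_{s0}\big(\de_{il}\de_{jh}\,k_i+\de_{ij}\de_{hl}\,k'_{ih}\big),
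\]
where the scalar $k_i$ depends only on $\la_i$, and $k'_{ih}=k'_{hi}$ depends only on $\la_i$ and $\la_h$.
The form in \cite{mr} has $k_i=\la_i$ and $k'_{ih}=0$. The forms in \cite{m,cms} are also of this kind.

Let $\mu_1\leqslant\dots\leqslant\mu_m$ be a partition of $n$. Draw left-justified rows of
$\mu_1,\dots,\mu_m$ boxes, from top to bottom, and number the boxes $1,\dots,n$ row by row.
We write $i=(a,c)$ if $\row(i)=a$ and $\col(i)=c$, and then $i^{\pm}=(a,c\pm1)$.
The boxes $(a,1)$ are called {\em first} and the boxes $(a,\mu_a)$ {\em last}. Put
\[
\La_a(c)=\la_{(a,1)}+\dots+\la_{(a,c)},\qquad 0\leqslant c\leqslant\mu_a.
\]
The {\em height} of $E_{ij}^{(r)}$ is $\col(i)-\col(j)$. Let $\n$ and $\p$ be spanned by the
basis elements of negative and of nonnegative height, and let $\pi:\agot\to\n$ be the projection along $\p$.
Let $\chi$ be the character of $\n$ equal to $1$ on the elements $E_{jj^+}^{(\la_{j^+}-1)}$ and to $0$ on the
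other basis elements. Let $\rho:\agot\to\p\oplus\CC$ be the identity on $\p$ and $\chi$ on $\n$.

Denote by $\Vc(\agot)$ the Poisson vertex algebra of differential polynomials on $\agot$, with
$\{X_zY\}=[X,Y]+(X|Y)z$ for $X,Y\in\agot$; see \cite{dkv1}. Extend $\rho$ to a homomorphism of differential algebras
$\Vc(\agot)\to\Vc(\p)$. Let $\pr:\U(\agot)\to\U(\p)$ be the projection along the left ideal generated by the elements
$X-\chi(X)$, $X\in\n$.

\begin{defin}
The {\em classical} and the {\em finite $\Wc$-algebra} are
\begin{align*}
\Wc(\la,\mu)&=\{w\in\Vc(\p)\ |\ \rho\{X_zw\}=0\ \text{ for all }X\in\n\},\\
\U(\la,\mu)&=\{w\in\U(\p)\ |\ \pr\,[X,w]=0\ \text{ for all }X\in\n\}.
\end{align*}
The {\em affine $\Wc$-algebra} $\Wc^k(\la,\mu)$ is the BRST cohomology of the affine vertex algebra
of $\agot$ and $(\ |\ )$ with respect to $(\n,\chi)$, as in \cite[Sec.~3.2]{cms}.
\end{defin}

The algebra $\Wc(\la,(n))$ is the algebra $\Wc(\agot)$ of \cite{mr}. The paper \cite{cms} uses $-\chi$ in place of $\chi$.
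The two choices are interchanged by the automorphism which changes the sign of the elements of odd height.

Each of the three algebras is the kernel of a derivation $Q$ defined on an algebra $\Bc$. Let $X_I$ run over the basis elements
$E_{ij}^{(q)}$ of $\n$, and let $\psi^I=\psi_{ij}^{(q)}$ be the dual basis of $\n^*$. The Lie algebra $\p$ acts
on $\n^*$ by $(Y\cdot\psi)(X)=\psi(\pi[X,Y])$. In all cases
\begin{equation}\label{Q}
QY=\sum_I\psi^I\rho[X_I,Y]+\sum_I\kappa(X_I,Y)\,\di\psi^I,\qquad Y\in\p,
\end{equation}
with $\Bc$ and $\kappa$ as follows.

\smallskip
{\em Classical case.} Here $\Bc=\Vc(\p)$ and $\kappa=(\ |\ )$. The element $Qw\in\Vc(\p\oplus\n^*)$ is obtained by replacing
$z^s$ with $\di^s\psi^I$ in $\rho\{X_I{}_z w\}$ and summing over $I$. By the Leibniz rule and
sesquilinearity, $Q$ is a derivation commuting with $\di$.

\smallskip
{\em Finite case.} Here $\Bc=\U(\p)$, $\kappa=0$ and $Qw=\sum_I\psi^I\pr[X_I,w]\in\U(\p\ltimes\n^*)$. For $Y\in\p$ we have
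\[
\pr[X,Yw]=\rho[X,Y]\,w+\pr\big[\pi[X,Y],w\big]+Y\pr[X,w].
\]
This says that $Q(Yw)=Q(Y)w+YQ(w)$, so $Q$ is a derivation.

\smallskip
{\em Affine case.} We use the following description from \cite[Sec.~3.3]{cms}, which is due to \cite{kw} for $\agot=\gl_n$. Put
$\kappa(X,Y)=(X|Y)+\tr_{\n}(\pi\ad X\,\pi\ad Y)$. The BRST complex contains a vertex superalgebra $\Cc$, freely generated by the even space $\p$ and
the odd space $\n^*$, with
\[
[Y_zY']=[Y,Y']+\kappa(Y,Y')z,\qquad [Y_z\psi]=Y\cdot\psi,\qquad[\psi_z\psi']=0.
\]
The differential $Q$ is an odd derivation of all products of $\Cc$. It satisfies \eqref{Q} with normally ordered products,
and $\Wc^k(\la,\mu)$ is its kernel in the vertex subalgebra $\Bc$ generated by $\p$.

\smallskip
Introduce polynomials in a variable $t$ by
\[
e_{ij}=\sum_{p=0}^{\la_{i\wedge j}-1}\rho\big(E_{ji}^{(\la_i-1-p)}\big)\,t^p,\qquad
\Psi_{ij}=\sum_q\psi_{ij}^{(q)}t^q,\qquad \wt\Psi_{ij}=t^{\la_i-\la_j}\Psi_{ij}.
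\]
Thus $\Psi_{ij}=0$ unless $\col(i)<\col(j)$. Also $e_{j^+j}=1$, and all other $e_{ij}$ with $\col(i)>\col(j)$ vanish.
For $\col(i)\leqslant\col(j)$ the coefficients $e_{ij}^{[p]}$ of $t^p$ in $e_{ij}$ form a basis of $\p$, and
the commutation relations give
\begin{equation}\label{Qe}
\sum_I\psi^I\rho[X_I,e_{ij}]\equiv\sum_h\Psi_{hj}\,e_{ih}-\sum_l\wt\Psi_{il}\,e_{lj}\pmod{t^{\la_{i\wedge j}}}.
\end{equation}
Call $e_{ij}^{[p]}$ {\em essential} if either $\row(i)\leqslant\row(j)$ and $j$ is last, or $\row(i)>\row(j)$ and $i$ is first.
Call the other basis elements of $\p$ {\em auxiliary}.

We say that a family {\em freely generates} a $\Wc$-algebra if the ordered monomials in its members
and their derivatives form a basis. There are no derivatives in the finite case, and the monomials are normally ordered in the affine case.
The next lemma is a version of a standard argument; cf.~\cite{kw,cms}.

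\begin{lem}\label{lem:free}
Suppose that for every essential element $y$ we are given $w_y\in\ker Q$ whose component of maximal height
is $\pm y$ plus a linear combination of auxiliary elements and a constant. Then the $w_y$ freely generate $\ker Q$.
\end{lem}

\begin{proof}
Give $\psi_{ij}^{(q)}$ the height $\col(j)-\col(i)$. Then $Q=Q_0+Q_1$, where $Q_1$ preserves the height and
the derivation $Q_0$ raises it by one. By \eqref{Qe},
\[
Q_0e_{ij}\equiv\Psi_{i^-j}-\wt\Psi_{ij^+}\pmod{t^{\la_{i\wedge j}}}.
\]
Let $e_{ij}^{[p]}$ be auxiliary. If $\row(i)\leqslant\row(j)$, match it with the coefficient of $t^p$ in $\wt\Psi_{ij^+}$.
Otherwise match it with the coefficient of $t^p$ in $\Psi_{i^-j}$. Since both $\la$ and $\mu$ are weakly increasing,
this is a bijection onto the basis of $\n^*$. For each pair of rows the matrix of $Q_0$ is triangular with
respect to it. So $Q_0$ maps the span of the auxiliary elements isomorphically onto $\n^*$.

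Let $\bar w_y\in\p$ be the top component of $w_y$ without the constant. It is killed by $Q_0$, and
the $\bar w_y$ together with the auxiliary elements form a basis of $\p$. The ordered monomials in the $\di^sw_y$
are linearly independent, because their top components are so by the Poincar\'e--Birkhoff--Witt theorem.
If $Qw=0$, then the top component of $w$ is killed by $Q_0$. Hence its symbol for the PBW filtration
does not involve the auxiliary elements or their derivatives, and is a polynomial in the $\di^s\bar w_y$. Subtract the corresponding
combination of ordered monomials in the $\di^sw_y$ from $w$, and use induction on the height and the PBW degree.
\end{proof}

\section{Generators of $\Wc(\la,\mu)$ and $\U(\la,\mu)$}\label{sec:gen}

In the classical case let $\Dc=\Vc(\p)[\tau]$ be the ring of differential operators, with $\tau w=w\tau+\di w$,
and put $d_i=k_i\tau$. In the finite case let $\Dc=\U(\p)$ and put
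\[
d_i=-\sum_{\col(h)<\col(i)}\la_{h\wedge i}.
\]
Let $x$ and $t$ be central variables. Define an $n\times n$ matrix $A$ and an $m\times m$ matrix $L$ by
\begin{align}
A_{ij}&=\de_{ij}\big(x\,t^{\la_i}+d_i\,t^{\la_i-1}\big)+e_{ij},\nonumber\\
L_{ab}&=\sum(-1)^r A_{(a,1),\,j_1}\,A_{j_1^+,\,j_2}\cdots A_{j_r^+,\,(b,\mu_b)}.\label{L}
\end{align}
The sum is over $r\geqslant0$ and over non-last boxes with $\col(j_1)<\dots<\col(j_r)<\mu_b$.
Thus $L$ is the Schur complement in $A$ of the submatrix with non-first rows and non-last columns.

The polynomial $L_{ab}-\de_{ab}(-1)^{\mu_b-1}x^{\mu_b}t^{\La_b(\mu_b)}$ has degree less than $\mu_b$ in $x$.
Therefore $L$ has a Gauss decomposition $L=FV$ over $\Dc[t,t^{-1}]((x^{-1}))$, with $F$ lower unitriangular and
$V$ upper triangular, and $V_{aa}$ has the same leading term in $x$ as $L_{aa}$.
Put $G_{aa}=V_{aa}$, $P_{aa}=1$, and for $a<b$ put
\begin{equation}\label{GP}
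P_{ab}=\Big[V_{aa}^{-1}\Big(V_{ab}-\sum_{a<a'<b}G_{aa'}P_{a'b}\Big)\Big]_+,\qquad
G_{ab}=V_{ab}-\sum_{a\leqslant a'<b}G_{aa'}P_{a'b},
\end{equation}
where $[\ ]_+$ is the polynomial part in $x$. This gives the unique factorization
\begin{equation}\label{FGP}
L=F\,G\,P
\end{equation}
in which $F$ is lower unitriangular, $P$ is upper unitriangular and polynomial in $x$, and $G$ is upper
triangular with $\deg_xG_{ab}<\mu_a$ for $a<b$.

For $1\leqslant c\leqslant\mu_a$ and $0\leqslant p<\la_{(a,c)}$ define
\begin{equation}\label{w}
\begin{aligned}
w_{ab}^{(c,p)}&=\text{the coefficient of }\ x^{c-1}\,t^{\La_a(c-1)+p}\ \text{ in } G_{ab},&&\quad a\leqslant b,\\
w_{ba}^{(c,p)}&=\text{the coefficient of }\ x^{-c}\,t^{-\La_a(c)+p}\ \text{ in } F_{ba},&&\quad a<b.
\end{aligned}
\end{equation}
In the classical case these are differential operators, and we replace each of them by its term free of $\tau$.

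\begin{thm}\label{thm:main}
For all $\la$ and $\mu$, the elements \eqref{w} belong to $\Wc(\la,\mu)$ in the classical case and to
$\U(\la,\mu)$ in the finite case, and they freely generate these algebras.
\end{thm}

\begin{example}
Let $\mu=(n)$ and $k_i=\la_i$. Then $G=L$. Up to a sign and a power of $t$, this is the column-determinant
of \cite{mr} with $u=t^{-1}$ and with $x$ replaced by $xt$. The elements \eqref{w} are, up to sign, the
generators of \cite[Theorem~3.1]{mr}.

For $\mu=(1,2)$ we have $G_{11}=A_{11}$, $F_{21}=A_{21}A_{11}^{-1}$ and
\begin{align*}
G_{12}&=A_{13}-A_{12}A_{33}+t^{\la_3-\la_1}A_{11}A_{12},\\
G_{22}&=A_{23}-A_{22}A_{33}-A_{21}A_{11}^{-1}(A_{13}-A_{12}A_{33}).
\end{align*}
\end{example}

The proof has three steps. We show that $Q$ acts on $A$ as a gauge transformation up to an error term.
We then show that the error term does not affect the coefficients \eqref{w}. Finally we apply Lemma~\ref{lem:free}.
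We extend $Q$ by letting it kill $x$, $t$ and $\tau$.

\begin{lem}\label{lem:gauge}
We have $QA=A\Psi-\wt\Psi A+R$, where $R_{ij}$ is a polynomial in $t$ which is divisible by $t^{\la_{i\wedge j}}$ and
independent of $x$, and $R_{ij}=0$ for $\col(i)>\col(j)$.
\end{lem}

\begin{proof}
If $\col(i)>\col(j)$, then the $(i,j)$ entries of $QA$, $A\Psi$ and $\wt\Psi A$ all vanish. Let $\col(i)\leqslant\col(j)$.
The terms with $x$ cancel, so that
\[
(A\Psi-\wt\Psi A)_{ij}=\sum_he_{ih}\Psi_{hj}-\sum_l\wt\Psi_{il}e_{lj}+t^{\la_i-1}(d_i\Psi_{ij}-\Psi_{ij}d_j).
\]
Modulo $t^{\la_{i\wedge j}}$, the last term is $t^{\la_i-1}(d_i\psi_{ij}^{(0)}-\psi_{ij}^{(0)}d_j)$ if $\la_i=\la_j$, and is zero otherwise.
Compare this with \eqref{Q} and \eqref{Qe}. In the classical case the last term is the contribution of $\kappa$.
In the finite case it accounts for the reordering of $\Psi_{hj}e_{ih}$. Indeed, for $\col(i)\leqslant\col(h)<\col(j)$ and
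$E_{ji}^{(r)}\ne0$ we have
$[\psi_{hj}^{(q)},E_{hi}^{(q+r)}]=\psi_{ij}^{(-r)}$. This is nonzero only if $r=0$ and $\la_i=\la_j$, and then the number of
pairs $(h,q)$ is $d_i-d_j$.
\end{proof}

Define an $m\times n$ matrix $\mathsf l$ and an $n\times m$ matrix $\mathsf r$ recursively by
\begin{alignat*}{2}
\mathsf l_{a,(b,1)}&=\de_{ab},&\qquad \mathsf l_{a,j^+}&=-\sum_{\col(i)\leqslant\col(j)}\mathsf l_{ai}A_{ij},\\
\mathsf r_{(a,\mu_a),b}&=\de_{ab},&\qquad \mathsf r_{i^-,b}&=-\sum_{\col(j)\geqslant\col(i)}A_{ij}\mathsf r_{jb}.
\end{alignat*}
The columns of $\mathsf lA$ labelled by last boxes form the matrix $L$, and its other columns vanish.
The rows of $A\mathsf r$ labelled by first boxes form $L$, and its other rows vanish. The Leibniz rule applied to \eqref{L} gives
$QL=\mathsf l\,(QA)\,\mathsf r$. We have $\mathsf l\wt\Psi A\mathsf r=0$, since $\wt\Psi_{ij}=0$ when $j$ is first. Hence
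\begin{equation}\label{QL}
QL=L\Phi+\mathsf l\,R\,\mathsf r,\qquad \Phi_{ab}=\sum_j\Psi_{(a,\mu_a),j}\,\mathsf r_{jb}.
\end{equation}
The matrix $\Phi$ is polynomial in $x$. As $\mathsf r_{jb}=0$ for $\col(j)>\mu_b$, we have $\Phi_{ab}=0$ unless $\mu_a<\mu_b$.

For the second step let $\Dc$ be any unital ring. Consider matrices $A$ such that
\[
A_{ij}=\de_{ij}\,x\,t^{\la_i}+B_{ij},\quad B_{ij}\in\Dc[t],\qquad\text{for }\ \col(i)\leqslant\col(j),
\]
while $A_{j^+j}=1$ and the remaining entries vanish. Formulas \eqref{L}--\eqref{w} make sense for any such matrix.

\begin{lem}\label{lem:stab}
The coefficients \eqref{w} depend only on the classes of the $B_{ij}$ modulo $t^{\la_{i\wedge j}}$.
\end{lem}

\begin{proof}
We first write $V$ and $F$ as sums over walks. Fix $a_0\geqslant0$. Call the boxes in the top $a_0$ rows {\em upper}
and the other boxes {\em lower}. There are three kinds of steps from a box $i$:
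\begin{itemize}
\item if $i$ is upper, a {\em left step} to $i^-$, of weight $-(xt^{\la_{i^-}})^{-1}$;
\item if $i$ is lower, a {\em free step} to $i^+$, of weight $-xt^{\la_i}$;
\item a {\em $B$-step} for each $j$ with $\col(j)\geqslant\col(i)$ and each term $\beta t^p$ of $B_{ij}$.
If $j$ is upper, it goes to $j$ with weight $-\beta t^p(xt^{\la_j})^{-1}$. If $j$ is lower, it goes to $j^+$ with weight $-\beta t^p$.
\end{itemize}
The weight of a walk is the ordered product of the weights of its steps. Each arrival at an upper box $j$ will be called a {\em visit};
it contributes the factor $(xt^{\la_j})^{-1}$. Walks stay in the diagram, except that they may end at an extra box $(b,\mu_b+1)$. We claim that
\begin{itemize}
\item[(a)] for $a\leqslant b$ and $a_0=a-1$, the walks from $(a,1)$ to $(b,\mu_b+1)$ have total weight $-V_{ab}$;
\item[(b)] for $a<b$ and $a_0=a$, the walks from $(b,1)$ to $(a,1)$ have total weight $-F_{ba}$.
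\end{itemize}
These sums converge. The $x$-degree of a step is at most the increment of the column number, with strict inequality for $B$-steps,
and a run of left or free steps has length at most $n$.

Put $S=\{1,\dots,a_0\}$. By Gaussian elimination, $V_{ab}=L_{ab}-L_{aS}L_{SS}^{-1}L_{Sb}$ in case (a), and $F_{ba}$ is the last entry of
$L_{bS}L_{SS}^{-1}$ in case (b). Let $A^\circ$ be obtained from $A$ by deleting the rows labelled by lower first boxes and the columns labelled
by lower last boxes. Then $L_{SS}$ is a Schur complement in $A^\circ$, and block inversion gives, in the respective cases,
\[
V_{ab}=A_{(a,1),(b,\mu_b)}-\sum_{i,j}A_{(a,1),j}\,(A^\circ)^{-1}_{ji}\,A_{i,(b,\mu_b)},\qquad
F_{ba}=\sum_jA_{(b,1),j}\,(A^\circ)^{-1}_{j,(a,1)}.
\]
Write $A^\circ=N+M$, where the monomial matrix $N$ has the entry $xt^{\la_j}$ in position $(j,j)$ for upper $j$, and
the entry $1$ in position $(j^+,j)$ for lower $j$. The expansion $(A^\circ)^{-1}=\sum_rN^{-1}(-MN^{-1})^r$ yields (a) and (b).

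Call a term $\beta t^p$ of $B_{ij}$ {\em redundant} if $p\geqslant\la_{i\wedge j}$, and call a walk redundant if it uses such a term.
Let $A'$ be obtained from $A$ by deleting all redundant terms, and let $V',F',G',P'$ be the corresponding matrices. It is enough to compare $A$ with $A'$.
Put $\deg_s(x^ct^d)=sc-d$, and let $\deg_s$ of a series be the supremum over its monomials.
We will use the following observation on a $B$-step which uses a redundant term of $B_{ij}$:
\begin{itemize}
\item[$(*)$] If $i\wedge j$ is upper, then the redundant term and the visit to $i\wedge j$ at which the step starts or ends together have $\deg_s\leqslant-s$.
If $i\wedge j=i$, take the visit at which the step starts; it is not the start of a left step. Otherwise take the visit at which it ends; it is not the end of a left step.
\end{itemize}

{\em The matrix $F$.} Take a walk as in (b). Let $C$ be the largest column in which it makes a visit, and put $s=\la_{(a,C)}$.
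Terms of $B$ and free steps have $\deg_s\leqslant0$. A visit in column $c'\leqslant C$ has $\deg_s\leqslant\la_{(a,c')}-s\leqslant0$.
Only left steps decrease the column, so for each $c'<C$ we can choose a left step from column $c'+1$ to column $c'$.
The visits at which these steps end have total degree at most $\La_a(C)-Cs$. The same bound holds for the visits at which they start, taken
together with the final visit to $(a,1)$.

Suppose that the walk uses a redundant term of $B_{ij}$. If $i\wedge j$ is lower, this term has $\deg_s\leqslant-s$. If $i\wedge j$ is upper,
the visit in $(*)$ lies outside one of the two collections of visits just described. In either case the walk has $\deg_s\leqslant\La_a(C)-(C+1)s$.
If its weight is a multiple of $x^{-c}t^{-d}$ with $1\leqslant c\leqslant\mu_a$, then
\[
d\leqslant\La_a(C)+(c-1-C)\,\la_{(a,C)}\leqslant\La_a(c-1),
\]
by the convexity of $\La_a$. But $d=\La_a(c)-p>\La_a(c-1)$ in \eqref{w}. So redundant walks do not contribute to $w_{ba}^{(c,p)}$.

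\smallskip
{\em The matrix $V$.} Put $s_a=\la_{(a,\mu_a)}$ and let $\la_{(a,1)}\leqslant s\leqslant s_a$. Put $h_c=\max(s-\la_{(a,c)},0)$ for $c\leqslant\mu_a$ and
$h_c=0$ for $c>\mu_a$, and let $H_a(s)=\sum_ch_c$. We claim that
\begin{equation}\label{Vest}
\deg_sV_{ab}\leqslant H_a(s),\qquad\deg_s(V_{ab}-V'_{ab})\leqslant H_a(s)-s.
\end{equation}
Take a walk as in (a). Its only factors of positive degree come from free steps, and a free step from column $c$ has degree at most $h_c$.
Every visit has degree at most $\la_{(a,1)}-s$, which is at most $-h_c$ for all $c$. Let $n_c$ be the number of left steps ending in column $c$. At most $n_c+1$
steps start in column $c$ and end in a later column. Assign to all left steps the visits at which they start, or to all of them the visits at which they end. Either way,
the degree of the walk is at most $\sum_c(n_c+1)h_c-\sum_cn_ch_c=H_a(s)$.

Suppose that the walk uses a redundant term of $B_{ij}$. If $i\wedge j$ is upper, then the visit in $(*)$ is unassigned for one of the two choices,
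and the bound drops by $s$. Otherwise $i$ and $j$ are lower boxes in columns $\geqslant c=\col(i)$, so the term has degree at most $-\la_{i\wedge j}\leqslant h_c-s$.
Its step is one of those going from column $c$ to a later column, and the bound again drops by $s$. This proves \eqref{Vest}.

\smallskip
{\em The matrix $G$.} We show by induction on $b-a$ that \eqref{Vest} holds with $G$ in place of $V$, and that
\begin{equation}\label{Pest}
\deg_sP_{ab}\leqslant0,\qquad\deg_s(P_{ab}-P'_{ab})\leqslant-s\qquad\text{for all }\ s\leqslant s_a.
\end{equation}
The case $a=b$ is clear. Let $a<b$, and first take $s=s_a$. Then $H_a(s)$ is the degree of the leading term $\pm x^{\mu_a}t^{\La_a(\mu_a)}$ of $V_{aa}$.
So \eqref{Vest} gives
\[
\deg_sV_{aa}^{-1}\leqslant-H_a(s),\qquad \deg_s\big(V_{aa}^{-1}-(V'_{aa})^{-1}\big)\leqslant-H_a(s)-s.
\]
Since $s_{a'}\geqslant s_a$ for $a'>a$, the first formula in \eqref{GP} and the induction hypothesis give \eqref{Pest} for $s=s_a$.
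On polynomials in $x$ the function $\deg_s$ is nondecreasing in $s$, so \eqref{Pest} holds for all $s\leqslant s_a$.
The second formula in \eqref{GP} now gives the bounds for $G_{ab}$.

For $s=\la_{(a,c)}$ the monomial $x^{c-1}t^{\La_a(c-1)+p}$ has degree $H_a(s)-p>H_a(s)-s$. Hence it does not occur in $G_{ab}-G'_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The derivation $Q$ takes values in a $\Dc$-bimodule $\Dc^1$, consisting of the elements linear in the $\psi^I$ and their derivatives.
Form the ring $\Dc\oplus\eta\Dc^1$ with $\eta^2=0$. The map $1+\eta Q$ is a ring homomorphism from $\Dc$ to this ring.
Let $\widehat L=\widehat F\widehat G\widehat P$ be the factorization \eqref{FGP} for the matrix $A+\eta R$. We have $\widehat L=L+\eta\,\mathsf lR\mathsf r$, so \eqref{QL} becomes
\[
(F+\eta QF)(G+\eta QG)(P+\eta QP)=\widehat F\,\widehat G\,\widehat P(1+\eta\Phi).
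\]
The matrix $1+\eta\Phi$ is upper unitriangular and polynomial in $x$. By uniqueness, $F+\eta QF=\widehat F$ and $G+\eta QG=\widehat G$.
By Lemmas~\ref{lem:gauge} and~\ref{lem:stab}, the coefficients \eqref{w} are the same for $A+\eta R$ and for $A$. Hence they are killed by $Q$.

It remains to find their top components. Give $x$ weight $1$, give $t$ weight $0$, and give the coefficients of $B_{ij}$ weight $1+\col(j)-\col(i)$.
Then $L_{ab}$ and $G_{ab}$ are homogeneous of weight $\mu_b$, and $F_{ba}$ is homogeneous of weight $0$. A product of $r$ coefficients
with total weight $\omega$ has height $\omega-r$. So the top component of an element \eqref{w} is its part linear in $B$, provided that this part is nonzero.
The part of $L_{ab}$ linear in $B$ is
\begin{equation}\label{lin}
\sum_{c\leqslant c'}\pm\,x^{c-1+\mu_b-c'}\,t^{\La_a(c-1)+\La_b(\mu_b)-\La_b(c')}\,B_{(a,c),(b,c')}.
\end{equation}
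For $B=0$ the matrix $L$ is diagonal. Therefore the linear part of $G_{ab}$ consists of the terms of \eqref{lin} of degree less than $\mu_a$ in $x$,
and the linear part of $F_{ba}$ is that of $L_{ba}$ divided by $\pm x^{\mu_a}t^{\La_a(\mu_a)}$. The $d_i$ contribute only constants to the linear parts of the elements \eqref{w}.
So, modulo auxiliary elements and constants, the top components of $w_{ab}^{(c,p)}$ and $w_{ba}^{(c,p)}$ are
\[
\pm e^{[p]}_{(a,c),(b,\mu_b)}\qquad\text{and}\qquad\pm e^{[p]}_{(b,1),(a,c)}.
\]
Each essential element occurs exactly once, and Lemma~\ref{lem:free} applies.
\end{proof}

\section{Generators of $\Wc^k(\la,\mu)$}

Now let $\la_1=\dots=\la_n=\ell$, so that $\agot\cong\gl_n[v]/(v^\ell)$. The form is given by two arbitrary numbers $k=k_i$ and $k'=k'_{ih}$.
For $\ell=1$ the algebra $\Wc^k(\la,\mu)$ is $\Wc^k(\gl_n,f)$, where $f$ has Jordan type $\mu$.

We may assume that $k'=1$. Indeed, use the PBW theorem to identify the underlying spaces of the BRST complexes for different $k'$. The only currents in the BRST differential are those of
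$\n\subset[\agot,\agot]$, and their action does not depend on $k'$. Neither do the creation operators which generate $\Bc$.
So the elements of $\Bc$ constructed below for $k'=1$ lie in $\ker Q$ for every $k'$, and have the same top components.

We work in the vertex superalgebra $\Cc_t=\Cc\otimes\CC[t]/(t^\ell)$. Let $q_c$ be the number of boxes in column $c$, and put
\[
\hbar=\ell\,t^{\ell-1},\qquad\beta_c=\big(k+\ell(n-q_c)\big)\,t^{\ell-1}.
\]
Two of the elements $e_{ij}$, $\Psi_{ij}$ commute if their subscripts lie in disjoint sets of columns. Indeed, only the term with $\kappa$ needs attention.
For $\ell\geqslant2$ it is divisible by $t^{2\ell-2}=0$. For $\ell=1$ it can occur only for a pair $E_{ii}^{(0)},E_{jj}^{(0)}$, and there it equals $k'-1=0$.

Let $\tau$ be a scalar variable and let $\nabla=\di+\tau$ act on $\Cc_t[\tau]$. Define a product on $\Cc_t[\tau]$ by
\begin{equation}\label{star}
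(u\tau^r)\star Z=\sum_{j\geqslant0}\frac{\tau^j}{j!}\,(\nabla^rZ)_{(j-1)}u,\qquad u\in\Cc_t,\quad Z\in\Cc_t[\tau].
\end{equation}
If $u$ commutes with the coefficients of $Z$, this is the usual product of differential operators.
In every product below at most one factor is odd, so no signs arise, and $Q$ obeys the Leibniz rule on products of even factors.

Let $x$ be a central variable. Define $L$ by \eqref{L}, using the product $\star$ and the matrix
\[
A_{ij}=\de_{ij}\big(x+\beta_{\col(i)}\tau\big)+e_{ij}.
\]
The factors of each term of \eqref{L} involve disjoint sets of columns, so no brackets are needed. Note that $L_{ab}$ involves only the first $\mu_b$ columns.

We reduce $L$ by division with remainder, as one does for the Popov form of a polynomial matrix \cite[Ch.~6]{ka}. We construct a matrix $W$ column by column, so that
\begin{equation}\label{deg}
\deg_x\big(W_{ab}-\de_{ab}(-1)^{\mu_b-1}x^{\mu_b}\big)<\min(\mu_a,\mu_b).
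\end{equation}
Fix $b$, let $S=\{a\ |\ \mu_a<\mu_b\}$, and suppose that the columns labelled by $S$ are known.
Let $\mathbf W$ be the operator on $\Cc_t[\tau]((x^{-1}))^S$ given by $(\mathbf WZ)_a=\sum_{a'\in S}W_{aa'}\star Z_{a'}$, and let
$\Delta=\diag\big((-1)^{\mu_a-1}x^{\mu_a}\big)_{a\in S}$. By \eqref{deg}, both $1-\Delta^{-1}\mathbf W$ and $1-\mathbf W\Delta^{-1}$ lower the degree in $x$.
So $\mathbf W^{-1}=\sum_{r\geqslant0}(1-\Delta^{-1}\mathbf W)^r\Delta^{-1}$ exists. Put
\begin{equation}\label{W}
(P_{ab})_{a\in S}=\big[\mathbf W^{-1}(L_{ab})_{a\in S}\big]_+,\qquad
W_{ab}=L_{ab}-\sum_{a'\in S}W_{aa'}\star P_{a'b}\quad(1\leqslant a\leqslant m).
\end{equation}
Only finitely many terms of the series contribute. Since $1-\mathbf W\Delta^{-1}$ lowers the degree, we have $\deg_xP_{ab}<\mu_b-\mu_a$. Since $1-\Delta^{-1}\mathbf W$ does, we have
$\deg_xW_{ab}<\mu_a$ for $a\in S$. Thus \eqref{deg} holds for the new column. By induction, $W_{ab}$ involves only the first $\mu_b$ columns of the diagram. Write
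\[
W_{ab}\big|_{\tau=0}=\de_{ab}(-1)^{\mu_b-1}x^{\mu_b}+\sum_{c=1}^{\min(\mu_a,\mu_b)}\ \sum_{p=0}^{\ell-1}W_{ab}^{(c,p)}x^{c-1}t^p.
\]

\begin{thm}\label{thm:aff}
Let $\la=(\ell^n)$. For every partition $\mu$ of $n$ and every $k\in\CC$, the elements $W_{ab}^{(c,p)}$ belong to the vertex algebra $\Wc^k(\la,\mu)$ and freely generate it.
\end{thm}

\begin{example}
If $\mu$ is rectangular, then $W=L$. Up to signs we recover the generators of \cite{am} for $\ell=1$, and those of \cite{m} for $m=1$.
For $\ell=1$ and $\mu=(1,2)$ we have $P_{12}=-E_{21}$, where the superscript $(0)$ is omitted. Up to sign, the generators are $E_{11}$, $E_{12}$, $E_{22}+E_{33}$ and
\begin{gather*}
E_{31}+\no{E_{21}(E_{11}-E_{33})}+(k+1)\,\di E_{21},\\
E_{32}-\no{E_{22}E_{33}}+\no{E_{21}E_{12}}-(k+1)\,\di E_{33}.
\end{gather*}
\end{example}

The product $\star$ is not associative. The next lemma is what we use instead.

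\begin{lem}\label{lem:assoc}
If the coefficients of $Z_1$ commute with those of $Z_3$, then
$(Z_1\star Z_2)\star Z_3=Z_1\star(Z_2\star Z_3)$.
\end{lem}

\begin{proof}
It follows from \eqref{star} that
\[
(Z\tau)\star Z'=Z\star\nabla Z',\qquad Z\star(Z'\tau)=(Z\star Z')\tau,\qquad\nabla(Z\star Z')=(\nabla Z)\star Z'.
\]
These identities remove $\tau$ from $Z_1$, $Z_2$ and $Z_3$ in turn. So we may assume that $Z_i=u_i\in\Cc_t$.
The product $u\star Z$ is the constant term in $z$ of $e^{\tau z}Y(Z,z)u$, and $e^{\tau z}Y(\nabla Z,z)=\di_z\big(e^{\tau z}Y(Z,z)\big)$.
By Taylor's formula, $(u_1\star u_2)\star u_3$ and $u_1\star(u_2\star u_3)$ are the constant terms in $z_1,z_2$ of
\[
e^{\tau(z_1+z_2)}\,Y(u_3,z_1+z_2)Y(u_2,z_2)u_1\qquad\text{and}\qquad e^{\tau(z_1+z_2)}\,Y(Y(u_3,z_1)u_2,z_2)u_1,
\]
where the first series is expanded in nonnegative powers of $z_2$ inside $Y(u_3,z_1+z_2)$.
By weak associativity \cite[Sec.~3.3]{ll}, the two series agree after multiplication by $(z_1+z_2)^N$ whenever $(u_3)_{(j)}u_1=0$ for all $j\geqslant N$.
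Here we may take $N=0$.
\end{proof}

\begin{lem}\label{lem:qgauge}
We have $QA=A\star\Psi-\Psi\star A$.
\end{lem}

\begin{proof}
Let $c=\col(i)$ and $c'=\col(j)$. For $c>c'$ the $(i,j)$ entries of both sides vanish, so let $c\leqslant c'$.
Below, $h$ and $l$ run over the boxes with $c\leqslant\col(h)<c'$ and $c<\col(l)\leqslant c'$.
For $c<c'$ the trace in $\kappa(E_{ij}^{(0)},E_{ji}^{(0)})$ is $\ell$ times the number of boxes outside the columns $c,\dots,c'$.
Hence \eqref{Q} and \eqref{Qe} give
\begin{multline*}
Qe_{ij}=\sum_h\no{\Psi_{hj}e_{ih}}-\sum_l\no{\Psi_{il}e_{lj}}+\Psi_{i^-j}-\Psi_{ij^+}\\
+\big(kt^{\ell-1}+\hbar(n-q_c-\dots-q_{c'})\big)\di\Psi_{ij}.
\end{multline*}
The action of $\p$ on $\n^*$ gives $[e_{ih}{}_z\Psi_{hj}]=-\hbar\Psi_{ij}$ and $[e_{lj}{}_z\Psi_{il}]=\hbar\Psi_{ij}$. Therefore
\[
e_{ih}\star\Psi_{hj}=\no{\Psi_{hj}e_{ih}}+\hbar\Psi_{ij}\tau,\qquad
\Psi_{il}\star e_{lj}=\no{\Psi_{il}e_{lj}}+\hbar(\di\Psi_{ij}+\Psi_{ij}\tau).
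\]
The terms $x+\beta\tau$ contribute $\beta_c(\di\Psi_{ij}+\Psi_{ij}\tau)-\beta_{c'}\Psi_{ij}\tau$ to $(A\star\Psi-\Psi\star A)_{ij}$.
The total coefficient of $\Psi_{ij}\tau$ is thus $\hbar(q_c-q_{c'})+\beta_c-\beta_{c'}=0$. The coefficient of $\di\Psi_{ij}$ is
$\beta_c-\hbar(q_{c+1}+\dots+q_{c'})$, which is its coefficient in $Qe_{ij}$. The remaining terms also agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aff}]
Apply $Q$ to \eqref{L} and use Lemma~\ref{lem:qgauge}. Omit the factors $A_{j^+j}=1$ from the resulting products. In each product, any two non-adjacent factors then involve
disjoint sets of columns, and so commute. By Lemma~\ref{lem:assoc} these products do not depend on the placement of brackets.
So the derivation of \eqref{QL} applies with $R=0$, and gives
\[
QL_{ab}=\sum_{a'\in S}L_{aa'}\star\Phi_{a'b},\qquad S=\{a'\ |\ \mu_{a'}<\mu_b\}.
\]
Here $\Phi_{a'b}$ is polynomial in $x$ and involves only the columns with numbers at least $\mu_{a'}$.

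We prove by induction on $\mu_b$ that $QW_{ab}=0$ for all $a$. By \eqref{W}, $L_{aa'}$ is the sum of $W_{aa'}$ and of terms
$W_{aa''}\star P_{a''a'}$ with $\mu_{a''}<\mu_{a'}$. Since $W_{aa''}$ involves only the first $\mu_{a''}$ columns, it commutes with $\Phi_{a'b}$. By Lemma~\ref{lem:assoc},
\[
(W_{aa''}\star P_{a''a'})\star\Phi_{a'b}=W_{aa''}\star(P_{a''a'}\star\Phi_{a'b}).
\]
Together with \eqref{W} and the induction hypothesis, this shows that
\[
QW_{ab}=\sum_{a'\in S}W_{aa'}\star Z_{a'},\qquad 1\leqslant a\leqslant m,
\]
where the $Z_{a'}$ are polynomials in $x$ independent of $a$. For $a\in S$ the left side has degree less than $\mu_a$, so
$\Delta^{-1}\mathbf WZ$ contains only negative powers of $x$. The same is then true of $Z$, because $1-\Delta^{-1}\mathbf W$ lowers the degree. Hence $Z=0$ and $QW_{ab}=0$.

Give $x$, $\tau$ and $\di$ weight $1$, and give an element of $\p$ the weight equal to its height plus $1$. The product $\star$ respects both weight and height,
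and $W_{ab}$ is homogeneous of weight $\mu_b$. So the top component of $W_{ab}^{(c,p)}$ is its part lying in $\p$, provided that this part is nonzero.
By \eqref{W}, the part of $W_{ab}|_{\tau=0}$ with coefficients in $\p$ consists of the terms of degree less than $\mu_a$ in
\[
\sum_{c_1\leqslant c_2}\pm\,x^{c_1-1+\mu_b-c_2}\,e_{(a,c_1),(b,c_2)}.
\]
Modulo auxiliary elements, the top component of $W_{ab}^{(c,p)}$ is therefore $\pm e^{[p]}_{(a,c),(b,\mu_b)}$ if $a\leqslant b$, and
$\pm e^{[p]}_{(a,1),(b,\mu_b-c+1)}$ if $a>b$. Lemma~\ref{lem:free} completes the proof.
\end{proof}

\begin{remark}\label{rem:open}
One would like a common generalization of Theorems~\ref{thm:main} and~\ref{thm:aff}, giving generators of $\Wc^k(\la,\mu)$ for all $\la$, $\mu$ and $k$.
We have not proved one. For unequal parts of $\la$ our argument needs the walk expansions in the proof of Lemma~\ref{lem:stab}.
These use associativity for products whose outer factors do not commute, which Lemma~\ref{lem:assoc} does not provide.
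\end{remark}

\end{document}
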